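\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{bm}
\usepackage[hidelinks]{hyperref}

\begin{document}

\title{Imaging of Electrical Signals Beyond the Linewidth Limit\\ in a Quantum SiC Microscope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show theoretically that the sensitivity of a quantum silicon carbide microscope (QSiCM) to static magnetic fields need not be limited by the spin resonance linewidth of a commercial wafer. We first derive a bound on all protocols that keep the bias axis fixed and leave the nuclear spins alone, including dual-frequency, Ramsey and multi-quantum schemes. We then introduce a protocol that exceeds this bound. The bias field makes one turn during a spin echo, while the sensor and the sample stay at rest. Time-reversal symmetry cancels the hyperfine, strain and temperature shifts, and the signal field accumulates. Within an established hyperfine model, we prove that the nuclear bath leaves at least half of the echo for a $150\,\mathrm{mT}$ bias rotating at $12.5\,\mathrm{kHz}$. If the coherence time of $81\,\mu\mathrm{s}$ measured in such wafers is retained under rotation, the shot-noise-limited sensitivity is at least 6 times better than the fixed-bias bound and about 40 times better than that of the existing QSiCM. The cost is a sensing range of $\pm0.17\,\mu\mathrm{T}$. The protocol has not been tested experimentally.
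\end{abstract}


\maketitle

\section{Introduction}

Ensembles of optically readable spins turn a camera into an array of magnetometers. The technique is best developed for nitrogen-vacancy centers in diamond \cite{Levine,Barry}. The silicon vacancy ($\mathrm{V_{Si}}$) in 4H-SiC offers the same function in a material sold as large wafers. Suhana \textit{et al.} built the first QSiCM from such a wafer and imaged current pulses with a sensitivity of $2.2\,\mu\mathrm{T\,Hz^{-1/2}}$ per pixel, using optically detected magnetic resonance (ODMR) at two frequencies \cite{Suhana}.

Several improvements of $\mathrm{V_{Si}}$ sensors are known. Driving both outer transitions doubles the pulsed signal \cite{Tahara}, level anticrossings and qudit modes give narrow resonances \cite{Simin,Soltamov}, and waveguides improve the optical efficiency \cite{Stuermer}. Isotopic purification and a change of spin basis extend the dephasing time $T_2^*$ from a few hundred nanoseconds to about $20\,\mu\mathrm{s}$ \cite{Lek22,Lek23}. In purified layers, double-quantum ODMR has recently given a further gain of at least 32\% \cite{Fehr}. In a commercial wafer, however, the random field of the $^{29}$Si and $^{13}$C nuclei remains. A spin echo removes it and lasts about $400\,T_2^*$ \cite{Carter}, but it removes a static signal too.

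In diamond, an echo has been made sensitive to static fields by converting them to alternating ones. This has been done with an ancillary nuclear spin \cite{Liu}, with a moving flux concentrator \cite{Xie} and by spinning the crystal \cite{Wood18,Wood22}. The last method is the closest to ours, and we take from it the idea of synchronizing an echo with a rotation. These methods do not carry over to a QSiCM. The $\mathrm{V_{Si}}$ centers have no common ancilla, a concentrator distorts the field map, and a spinning sensor averages the map along circles. Rotation in a tilted bias field also spoils the echo through the anisotropic hyperfine interaction \cite{Wood21}. Driving of the spin bath \cite{Bauch} would require nuclear Rabi frequencies above the MHz-scale hyperfine couplings.

In this work, we rotate the bias field itself, as is done for vector readout in atomic magnetometers \cite{Wang}. The small zero-field splitting of $\mathrm{V_{Si}}$ allows the electron spin to follow the bias through a complete reversal, together with the nuclei. We show that the echo then separates a static signal from the nuclear field, bound the remaining loss of contrast, and compare the result with the best possible fixed-bias protocol.

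\section{Theoretical Section}

We consider the V2 center, with spin $S=3/2$, in a wafer whose normal $z$ is the $c$-axis. With $\hbar=1$, the Hamiltonian is
\begin{align}\label{H}
H={}&2\pi\left[\gamma(\bm B+\bm b)\cdot\bm S+DS_z^2\right]\nonumber\\
&+\sum_j(A_j\bm S+\gamma_j\bm B)\cdot\bm I_j\,.
\end{align}
Here, $\bm B$ is the bias, $\bm b$ is the weak signal, $\gamma=28\,\mathrm{MHz/mT}$ and $2D\approx70\,\mathrm{MHz}$. The value of $D$ may vary between centers because of strain and temperature. Nucleus $j$ has spin $1/2$, a symmetric hyperfine tensor $A_j$ and a signed gyromagnetic ratio $\gamma_j$. Its coupling to $\bm b$ is negligible.

For the nuclear bath, we adopt the model with which Carter \textit{et al.} reproduced the echo modulation in high-purity semi-insulating (HPSI) 4H-SiC \cite{Carter}. The nuclei are unpolarized, evolve independently and do not flip the electron. Sites are occupied independently, with probability $p_j=0.047$ for $^{29}$Si and $0.011$ for $^{13}$C. Contact coupling is confined to the 4 nearest C and 12 nearest Si atoms, and all other nuclei couple as point dipoles.

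All other decoherence is represented by a factor $e^{-T/T_2}$ for an echo of total duration $T$. Reference~\cite{Carter} reports $T_2=81\pm4\,\mu\mathrm{s}$ at $68\,\mathrm{mT}$ and $T_2^*=0.19\,\mu\mathrm{s}$, both at room temperature. We assume that this $T_2$ also holds in the rotating field. The microwave (MW) pulses of the echo are taken to be ideal.

We describe the optical cycle by a single pumping time $\tau$,
\begin{equation}\label{pump}
\dot\rho=-i[H,\rho]+\frac{g(t)}{\tau}(\rho_0-\rho)+\mathcal D\rho\,.
\end{equation}
Here, $0\le g\le1$ is the relative laser intensity, and $\mathcal D$ is a Lindblad term that leaves the unpolarized state unchanged. We write $\rho=\tfrac14+\varrho$. The pumped state has $\varrho_0\propto\tfrac54-S_z^2$. The alignment
\begin{equation}
Q=\mathrm{tr}(\varrho\varrho_0)/\mathrm{tr}\,\varrho_0^2
\end{equation}
equals 1 after pumping and 0 after saturation. A pixel receives Poisson-distributed photons at the rate $Rg(1-C\bar Q)$, where the bar is the ensemble average. We work to leading order in the contrast $C\ll1$.

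The shot-noise-limited sensitivity of any protocol can be written as
\begin{equation}\label{eta}
\eta=\frac{1}{\alpha\,C\sqrt R}\,.
\end{equation}
The effective slope $\alpha$ includes all dead time. It compares protocols in the same crystal, with the same optics and peak laser intensity.

\section{Results and Discussion}

\subsection{Sensitivity limit in a fixed bias field}

With a fixed bias axis, the nuclei act as a frozen longitudinal field $h$ with a distribution $P(h)$. We consider all protocols in which the dynamics depends on $b_z$ and $h$ only through $b_z+h$. The laser, the MW fields and the bias strength may have any time dependence. This class contains continuous-wave, dual-frequency, Ramsey and multi-quantum sensing in any spin basis. It also contains anticrossing methods, as far as the nuclear field can be regarded as frozen.

Let $N=\mathrm{tr}\,\varrho^2/\mathrm{tr}\,\varrho_0^2$, with $N(0)\le1$. The Cauchy--Schwarz inequality gives $Q^2\le N$. The Hamiltonian conserves $N$ and $\mathcal D$ cannot increase it, so Eq.~(\ref{pump}) yields
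\begin{equation}
\dot N\le\frac{2g}{\tau}(Q-N)\le\frac{2g}{\tau}\left[\tfrac14-\left(Q-\tfrac12\right)^2\right].
\end{equation}
Integration over a measurement of duration $t_m$ gives, for every center,
\begin{equation}\label{purity}
\int_0^{t_m}g\left(Q-\tfrac12\right)^2dt\le\frac{t_m}{4}+\frac\tau2\,.
\end{equation}
Since $\bar Q=\int P(h-b_z)\,Q(h,t)\,dh$ and $\int\partial_hP\,dh=0$, we have
\begin{equation}
\frac{\partial\bar Q}{\partial b_z}=-\int\partial_hP(h-b_z)\left[Q(h,t)-\tfrac12\right]dh\,.
\end{equation}
We apply the Cauchy--Schwarz inequality with weight $|\partial_hP|$ and use Eq.~(\ref{purity}). With $K=\int|\partial_hP|\,dh$, the Fisher information of the full time-resolved photon record obeys
\begin{equation}
C^2R\int_0^{t_m}\!g\left(\frac{\partial\bar Q}{\partial b_z}\right)^2dt\le C^2RK^2\left(\frac{t_m}{4}+\frac\tau2\right).
\end{equation}
By convexity, this also holds after averaging over parameters independent of $h$, such as $D$ or the MW amplitude. For $t_m\gg\tau$, the Cram\'er--Rao bound therefore gives $\alpha\le K/2$.

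For a symmetric line with one maximum, $K/2=P(0)$. Hyperfine satellites convolve $P$ with another distribution, which cannot increase $K$. The free-induction decay due to $h$ is $\int P(h)\cos(2\pi\gamma ht)\,dh$, and its area over $t>0$ is $T^*=P(0)/2\gamma$. Hence
\begin{equation}\label{limit}
\alpha\le\alpha_0=2\gamma T^*\,.
\end{equation}
An ideal drive that saturates exactly one half of the line would reach this limit. For the measured exponential decay with $T^*=0.19\,\mu\mathrm{s}$, it is $10.6\,\mathrm{mT^{-1}}$. Part of the measured width may be due to strain, so we also use $T^*=0.4\,\mu\mathrm{s}$, which gives $22.4\,\mathrm{mT^{-1}}$.

The existing QSiCM operates well below this limit. Under continuous driving $0\le\bar Q\le1$, so half the difference between its two modulation states is at most $1/2$. Its calibration curve is the derivative of a Gaussian and is monotonic from $-75$ to $+380\,\mu\mathrm{T}$ \cite{Suhana}. The extrema are thus at least $2\sigma=455\,\mu\mathrm{T}$ apart, and
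\begin{equation}\label{source}
\alpha\le\frac{e^{1/2}}{2\sigma}\approx3.6\,\mathrm{mT^{-1}}\,.
\end{equation}

\subsection{Spin echo in a rotating bias field}

Two coil pairs driven in quadrature generate
\begin{equation}
\bm B=B_0\bm n(t)\,,\qquad\bm n=(\sin\Omega t,\,0,\,\cos\Omega t)\,,
\end{equation}
with $\Omega=2\pi/T$ and $\gamma B_0\gg2D$. The MW field points along $y$. We apply a $\pi/2$ pulse at $t=0$, a $\pi$ pulse at $T/2$ and a $\pi/2$ pulse at $T$. At these times the bias lies along $\pm z$, so the pulses have the usual frequencies $\nu_{1,2}=\gamma B_0\mp2D$. As in Ref.~\cite{Tahara}, they drive both pairs $(m,m')=(\tfrac32,\tfrac12)$ and $(-\tfrac12,-\tfrac32)$, where $m$ labels the projection on $\bm n$.

The electron follows the bias adiabatically. Let $E_m(t)$ and $\bm s_m(t)$ be its energy and mean spin in level $m$ without signal and nuclei. Time reversal inverts all spins and maps $H(\bm B)$ to $H(-\bm B)$ at $\bm b=0$. Since $\bm B(t+T/2)=-\bm B(t)$,
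\begin{equation}\label{TR}
E_m(t+\tfrac T2)=E_m(t)\,,\qquad\bm s_m(t+\tfrac T2)=-\bm s_m(t)\,.
\end{equation}
The $\pi$ pulse exchanges $m$ and $m'$, so the phases due to $E_m$ cancel for any $D$ and $B_0$. The electron Hamiltonian is real, and its geometric phases are only fixed signs.

The signal shifts level $m$ by $2\pi\gamma\,\bm b\cdot\bm s_m$. This shift changes sign after half a turn and therefore survives the echo. At high field $\bm s_m=m\bm n$, and the accumulated phase is
\begin{equation}\label{Phi}
\Phi=4\pi\gamma\int_0^{T/2}\bm b\cdot\bm n\,dt=4\gamma b_xT\,.
\end{equation}
The protocol thus images the in-plane component $b_x$. Turning the coil and MW geometry by $90^\circ$ about $z$ gives $b_y$.

While the electron is in level $m$, a nucleus precesses about
\begin{equation}\label{omega}
\bm\omega_m(t)=\gamma_j\bm B(t)+A_j\bm s_m(t)\,.
\end{equation}
By Eq.~(\ref{TR}), this vector also reverses after half a turn. A nucleus that follows it has the same energy in both half-turns, whatever the tensor $A_j$. The nuclear field therefore reverses with the bias and the signal does not, which is why Eq.~(\ref{limit}) no longer applies.

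Let $U_1,U_2$ be the nuclear propagators of the two half-turns in level $m$, and $U_1',U_2'$ those in level $m'$. The two branches of the echo act on the nucleus as $X=U_2'U_1$ and $Y=U_2U_1'$. Their overlap $L_j=\tfrac12\mathrm{tr}(Y^\dagger X)$ is real and lies in $[-1,1]$. We shift the phase of the last pulse by $90^\circ$. Averaging over site occupations, the sequence then multiplies the population difference of the pair by $W\sin\Phi$, where
\begin{equation}\label{W}
W=W_ne^{-T/T_2}\,,\qquad W_n=\prod_j\left[1-p_j(1-L_j)\right].
\end{equation}

\subsection{Echo amplitude in a commercial wafer}

The pulses change the nuclear precession axes suddenly, and the rotation adds nuclear geometric phases. Both effects reduce $L_j$. We now bound them at finite rotation speed.

We identify $-i\bm v\cdot\bm\sigma$ with the pure quaternion $\bm v$. Then $\dot U=\tfrac12\bm\omega U$ and $1-L=\tfrac12|X-Y|^2$. At high field, Eq.~(\ref{omega}) reads $\bm\omega=M\bm n$ with $M=\gamma_jB_0+mA_j$. For invertible $M$, this vector traces an ellipse. We attach to it the orthonormal frame
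\begin{equation}
\bm u=\frac{M\hat{\bm z}}{|M\hat{\bm z}|}\,,\quad
\bm k=\frac{M\hat{\bm z}\times M\hat{\bm x}}{|M\hat{\bm z}\times M\hat{\bm x}|}\,,\quad
\bm w=\bm k\times\bm u\,,
\end{equation}
so that $\bm\omega=\omega(\bm u\cos\vartheta+\bm w\sin\vartheta)$. The angle $\vartheta$ advances by $\pi$ in each half-turn, and $\omega^2\dot\vartheta=\Omega\,\omega_+\omega_-$, where $\omega_\pm$ are the semiaxes.

The substitution $U=e^{\bm k\vartheta/2}V$ gives $\dot V=\tfrac12(\omega\bm u-\dot\vartheta\bm k)V$, whose generator has period $T/2$. With $V$ evaluated at $T/2$, we obtain exactly
\begin{equation}\label{U12}
U_1=\bm kV\,,\qquad U_2=V\bm k\,.
\end{equation}
The generator is tilted away from $\bm u$ by an angle $\beta$ with $\tan\beta=\Omega\,\omega_+\omega_-/\omega^3$. Let $\mu_-$ and $\mu_+$ be the smallest and largest moduli of the eigenvalues of $M$. Then $\tan\beta$ stays in the interval
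\begin{equation}
J=\left[\Omega\mu_-/\mu_+^2\,,\ \Omega\mu_+/\mu_-^2\right],
\end{equation}
whose length we denote by $|J|$.

We follow the tilt with a second rotation $e^{\bm w(\beta-\beta_0)/2}$, where $\beta_0=\beta(0)$, as in adiabatic iteration \cite{Berry}. This rotation is the identity at $T/2$. In the new frame the generator has the fixed direction $\tilde{\bm u}=\bm u\cos\beta_0-\bm k\sin\beta_0$, apart from a term $-\tfrac12\dot\beta\bm w$. The angle $\beta$ has one maximum and one minimum per half-turn, so Duhamel's formula gives
\begin{equation}\label{Duhamel}
\left|V-e^{\tilde{\bm u}\varphi/2}\right|\le\tfrac12\int_0^{T/2}|\dot\beta|\,dt\le|J|\,,
\end{equation}
where $\varphi=\int_0^{T/2}(\omega^2+\dot\vartheta^2)^{1/2}dt$.

Replacing $V$ by $e^{\tilde{\bm u}\varphi/2}$ in Eq.~(\ref{U12}) gives
\begin{equation}\label{Uapp}
U_{1,2}=s\ell+c\bm k\pm s\bm w\,,
\end{equation}
with $c=\cos\tfrac\varphi2$, $s=\cos\beta_0\sin\tfrac\varphi2$ and $\ell=\tan\beta_0\in J$. Primes denote the same quantities for level $m'$. Multiplying out, we find
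\begin{align}
\tfrac12(X-Y)={}&Z+ss'(\ell'\bm w-\ell\bm w')\,,\\
Z={}&cs'\,\bm k\cdot\bm w'-c's\,\bm k'\cdot\bm w\nonumber\\
&+cc'\,\bm k'\times\bm k-ss'\,\bm w'\times\bm w\,.
\end{align}
The cross terms in $|Z|^2$ cancel, because $(\bm k'\times\bm k)\cdot(\bm w'\times\bm w)=-(\bm k\cdot\bm w')(\bm k'\cdot\bm w)$. Hence
\begin{align}\label{Z}
|Z|^2={}&c^2c'^2|\bm k\times\bm k'|^2+s^2s'^2|\bm w\times\bm w'|^2\nonumber\\
&+c^2s'^2(\bm k\cdot\bm w')^2+s^2c'^2(\bm k'\cdot\bm w)^2\,.
\end{align}
For $\bm k=\bm k'$ and slow rotation, $1-L=2|Z|^2$ reduces to the formula of Mims for ordinary echo modulation \cite{Mims}.

Both scalar products in Eq.~(\ref{Z}) are at most $|\bm k\times\bm k'|$ in modulus, and the four weights sum to at most 1. Therefore $|Z|\le\kappa$, where $\kappa=\max(|\bm k\times\bm k'|,|\bm w\times\bm w'|)$. The replacement of $V$ and $V'$ changes each of $X$ and $Y$ by at most $|J|+|J'|$. We arrive at
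\begin{equation}\label{bound}
1-L\le2\chi^2,\quad\chi=\kappa+|\ell'\bm w-\ell\bm w'|+|J|+|J'|\,.
\end{equation}
The first term of $\chi$ is independent of $T$, and the others fall as $1/T$. The loss thus does not build up during a long echo.

This conclusion does not rely on the high-field form of $\bm s_m$ or on a circular bias. Consider any nonvanishing $\bm\omega(t)$ that reverses after half a turn. In the adiabatic limit, both half-turns have the same dynamical phase $\varphi$ and the same parallel transport. This transport maps $\bm u$ to $-\bm u$, so it is a $\pi$ rotation about some $\bm k\perp\bm u$. Equations~(\ref{Uapp})--(\ref{Z}) follow with $\beta_0=0$.

To evaluate $\kappa$, suppose that $M$ and $M'$ are both positive or both negative definite. They commute, so $\Lambda=\ln(M'M^{-1})$ is symmetric. Along the path $e^{v\Lambda}M$ with $0\le v\le1$, we have $\bm u\propto e^{v\Lambda}M\hat{\bm z}$ and $\bm k\propto e^{-v\Lambda}M^{-1}\hat{\bm y}$. Differentiation and orthonormality give
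\begin{equation}
\partial_v\bm w=-(\bm u\cdot\Lambda\bm w)\bm u+(\bm k\cdot\Lambda\bm w)\bm k\,.
\end{equation}
Each of $\bm e=\bm u,\bm k,\bm w$ therefore turns at the rate $|\Lambda\bm e-(\bm e\cdot\Lambda\bm e)\bm e|$. This is the standard deviation of $\Lambda$ in the state $\bm e$, which is at most half the spread of its eigenvalues. Thus
\begin{equation}\label{Delta}
\kappa,\ |\bm w-\bm w'|\le\Delta=\tfrac12(\Lambda_{\max}-\Lambda_{\min})\,.
\end{equation}

We now choose $B_0=150\,\mathrm{mT}$ and $T\ge80\,\mu\mathrm{s}$. The $^{29}$Si Larmor frequency is $1.27\,\mathrm{MHz}$, and $\Omega/|\gamma_jB_0|<0.01$ for both isotopes. We take the ideal lattice with $a=0.308\,\mathrm{nm}$ and divide the sites into three groups according to their distance $r$ from the vacancy.

First, there are 14 or 16 carbon sites with $r<\sqrt2a$, depending on the local stacking. We allow them arbitrary couplings and use only $L\ge-1$. Their factor in $W_n$ is at least $0.978^{16}>0.700$.

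Second, the 12 nearest Si sites have a contact coupling of $8.7\,\mathrm{MHz}$ and a dipolar constant of $0.54\,\mathrm{MHz}$ \cite{Carter}. We allow any principal values between 7 and $10\,\mathrm{MHz}$. In the less favorable pair of levels, the eigenvalue moduli are $2.23$--$3.73\,\mathrm{MHz}$ for $|m|=1/2$ and $9.23$--$13.73\,\mathrm{MHz}$ for $|m|=3/2$. Then $\Delta<0.059$, and the upper ends of the two intervals $J$ sum to less than $0.012$. Hence $\chi<0.083$, and the factor in $W_n$ exceeds $0.992$.

Third, all other sites are point dipoles. In units of $\gamma_jB_0$, the eigenvalues of $M$ are $\mu_1=1+2|m|\lambda$ and, twice, $\mu_2=1-|m|\lambda$. The sign of $\lambda$ depends on the pair of levels, and
\begin{equation}
|\lambda|=\frac{1.857\,\mathrm{mT\,nm^3}}{B_0r^3}\approx0.424\left(\frac ar\right)^3<0.15\,.
\end{equation}
Here $J_{1/2}\subset J_{3/2}$ and $\max J_{1/2}<0.015$, so Eqs.~(\ref{bound}) and (\ref{Delta}) give
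\begin{equation}\label{chi}
\chi\le1.015\,\Delta+2|J_{3/2}|+|J_{1/2}|\,.
\end{equation}
The terms on the right satisfy
\begin{align}
\frac{\Delta}{|\lambda|}&=\int_0^1\!\left[\frac{1}{(1+\lambda v)(1+3\lambda v)}\right.\nonumber\\
&\qquad\quad\left.+\frac{2}{(2-\lambda v)(2-3\lambda v)}\right]dv\,,\\
\frac{|J_m|}{|\lambda|}&\le0.03\,|m|\left(\mu_1^{-2}+\mu_1^{-1}\mu_2^{-1}+\mu_2^{-2}\right).
\end{align}
Both expressions are convex in $\lambda$, so it suffices to check the endpoints. Equation~(\ref{chi}) gives $\chi<0.255$ at $\lambda=0.15$ and $\chi<0.369$ at $\lambda=-0.15$. It follows that $\chi\le2.46|\lambda|$ and $-\ln[1-p(1-L)]\le12.2\,p\lambda^2$.

We still need $\sum(a/r)^6$ over these sites. The Si sublattice is close packed, with a total sum of $14.454$--$14.455$ \cite{Kittel}, so the sum beyond the first shell is below $2.46$. For carbon, the less favorable stacking has shells of 6, 9, 9, 3, 6, 18 and 3 atoms at $r^2/a^2=2.04$, $2.38$, $3.38$, $3.71$, $4.04$, $4.38$ and $4.71$. They contribute $2.00$, and integration over the remaining crystal adds $0.52$. We use $2.8$ to leave a margin. The third factor in $W_n$ is then at least
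\begin{equation}
e^{-12.2\,(0.424)^2(2.46\times0.047+2.8\times0.011)}>0.725\,.
\end{equation}
Combining the three groups, we obtain
\begin{equation}\label{half}
W_n>0.700\times0.992\times0.725>\tfrac12
\end{equation}
for both pairs of levels and every $T\ge80\,\mu\mathrm{s}$. No tuning to an echo revival is needed.

\subsection{Imaging of weak electrical signals}

After the echo, the laser is switched on for half a turn, and the camera integrates during the first interval $\tau$. The next echo starts with the opposite bias, which reverses $\Phi$. Subtracting consecutive exposures therefore gives a lock-in image. One shot takes $3T/2$.

Since the Larmor precession is fast, light pumps and reads only the alignment $Q_n$ along $\bm n$. Both processes carry the Legendre factor $P_2(\cos\Omega t)$. Neglecting spin-lattice relaxation during the short time $\tau$, Eq.~(\ref{pump}) becomes $\dot Q_n=(P_2-Q_n)/\tau$, with $Q=P_2Q_n$. Let $\epsilon=\Omega\tau$. Up to terms of order $e^{-\pi/\epsilon}$, each echo starts from
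\begin{equation}
Q_0=\frac14+\frac{3}{4(1+4\epsilon^2)}\,.
\end{equation}
The signal-dependent part of the counts in one exposure is $CR\tau fQ_0W\sin\Phi$. Using $P_2(\cos\theta)\ge1-\tfrac32\theta^2$, we find
\begin{equation}
f=\int_0^1e^{-v}P_2(\cos\epsilon v)\,dv\ge0.632-0.241\epsilon^2\,.
\end{equation}
The shot noise is $\sqrt{R\tau}$. Equations~(\ref{eta}) and (\ref{Phi}) then give, near $\Phi=0$,
\begin{equation}
\alpha=4\gamma TWfQ_0\sqrt{\frac{\epsilon}{3\pi}}\,.
\end{equation}
The coefficient of $\gamma TW$ is at least $0.349$ at $\epsilon=0.3$. It depends weakly on the laser intensity and still exceeds $0.32$ at $\epsilon=0.2$ and $0.5$. With Eqs.~(\ref{limit}) and (\ref{half}), the gain over every fixed-bias protocol is
\begin{equation}\label{gain}
\frac{\alpha}{\alpha_0}\ge0.087\,\frac{T}{T^*}\,e^{-T/T_2}\,.
\end{equation}
This is our main result. For $T=80\,\mu\mathrm{s}$, $\tau=3.8\,\mu\mathrm{s}$ and $T_2=81\,\mu\mathrm{s}$, we obtain $\alpha\ge145\,\mathrm{mT^{-1}}$. Table~\ref{table} compares this value with the fixed-bias results. All pulses are global and nothing moves, so the spatial resolution is unchanged.

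\begin{table}[t]
\caption{Calculated effective slope $\alpha$, and the gain of the rotating-bias protocol over each alternative at equal $C$ and $R$.}
\label{table}
\begin{ruledtabular}
\begin{tabular}{lcc}
Protocol & $\alpha$ ($\mathrm{mT^{-1}}$) & Gain\\
\hline
Dual-frequency QSiCM \cite{Suhana} & $\lesssim3.6$ & $\gtrsim40$\\
Any fixed bias, $T^*=0.19\,\mu\mathrm{s}$ & $\lesssim10.6$ & $>13$\\
Any fixed bias, $T^*=0.4\,\mu\mathrm{s}$ & $\le22.4$ & $>6$\\
Rotating bias & $\ge145$ & --\\
\end{tabular}
\end{ruledtabular}
\end{table}

The gain leaves room for effects outside the model. For $T^*=0.4\,\mu\mathrm{s}$, the limit is exceeded whenever $W>0.029$. This holds down to $T_2\approx29\,\mu\mathrm{s}$, which matters because rotation may alter flip-flops among electron spins. Some sites beyond the second shell also have couplings of a few MHz \cite{Ivady,Hesselmeier}. Their effect can be computed from Eq.~(\ref{bound}), and each such Si site costs at most a factor of $0.906$. At $T_2=81\,\mu\mathrm{s}$, a gain would remain even if 18 of them took this worst value. Pulse errors, including crosstalk between transitions \cite{Choi}, would lower $W$ further.

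The protocol also has costs. By Eq.~(\ref{Phi}), the response is monotonic only for $|b_x|<\pi/(8\gamma T)\approx0.17\,\mu\mathrm{T}$. A uniform background can be absorbed in the phase of the last pulse, but the field must vary by less than this range within a pixel. The bias must reverse accurately, since a relative change of $10^{-6}$ between consecutive half-turns produces a phase of about $1\,\mathrm{rad}$. Copper Helmholtz pairs of $5\,\mathrm{mm}$ radius and $10\,\mathrm{mm^2}$ cross section would dissipate on the order of $100\,\mathrm{W}$. Finally, the bias induces up to $12\,\mathrm{mV}$ per $\mathrm{mm^2}$ of loop area. Linear eddy currents reverse with the bias and preserve Eq.~(\ref{TR}), but ferromagnetic or easily disturbed samples are unsuitable.

\section{Conclusion}

We derived a sensitivity limit for fixed-bias sensing with $\mathrm{V_{Si}}$ ensembles and showed that one turn of the bias during a spin echo overcomes it. In the model stated above, the nuclear bath of a commercial wafer costs less than a factor of two in echo amplitude. The sensitivity to static fields is then governed by $T_2$ instead of $T_2^*$.

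Applied to the $2.2\,\mu\mathrm{T\,Hz^{-1/2}}$ of Ref.~\cite{Suhana}, the gain of 40 corresponds to about $55\,\mathrm{nT\,Hz^{-1/2}}$ per pixel. This figure is a projection. It assumes that the published noise is photon shot noise and that the crystal has $T_2\approx80\,\mu\mathrm{s}$ and $\tau\approx4\,\mu\mathrm{s}$, none of which was reported for that instrument. Our slope equals the fixed-bias limit of a crystal with $T^*=2.6\,\mu\mathrm{s}$. We therefore claim an advantage for wafers of natural isotopic composition, but not over the best purified layers.

The main open question is whether $T_2$ survives the rotation. A single echo measurement with a photodiode would answer it.

\begin{thebibliography}{99}
\bibitem{Levine} E. V. Levine \textit{et al.}, Nanophotonics \textbf{8}, 1945 (2019).
\bibitem{Barry} J. F. Barry \textit{et al.}, Rev. Mod. Phys. \textbf{92}, 015004 (2020).
\bibitem{Suhana} A. Suhana, T. A. U. Svetikova, C. Schneider, M. Helm, A. N. Anisimov, and G. V. Astakhov, arXiv:2509.14888.
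\bibitem{Tahara} K. Tahara \textit{et al.}, npj Quantum Inf. \textbf{11}, 58 (2025).
\bibitem{Simin} D. Simin \textit{et al.}, Phys. Rev. X \textbf{6}, 031014 (2016).
\bibitem{Soltamov} V. A. Soltamov \textit{et al.}, arXiv:1807.10383.
\bibitem{Stuermer} P. A. Stuermer \textit{et al.}, arXiv:2601.08945.
\bibitem{Lek22} I. Lekavicius \textit{et al.}, PRX Quantum \textbf{3}, 010343 (2022).
\bibitem{Lek23} I. Lekavicius \textit{et al.}, Phys. Rev. Applied \textbf{19}, 044086 (2023).
\bibitem{Fehr} D. A. Fehr, S. G. Carter, R. L. Myers-Ward, A. P. Purdy, and M. E. Flatt\'e, arXiv:2612.40019.
\bibitem{Carter} S. G. Carter, \"O. O. Soykal, P. Dev, S. E. Economou, and E. R. Glaser, Phys. Rev. B \textbf{92}, 161201(R) (2015); arXiv:1506.05641.
\bibitem{Liu} A. Ajoy, Y.-X. Liu, and P. Cappellaro, arXiv:1611.04691; Y.-X. Liu, A. Ajoy, and P. Cappellaro, Phys. Rev. Lett. \textbf{122}, 100501 (2019).
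\bibitem{Xie} Y. Xie \textit{et al.}, ``$T_2$-limited dc quantum magnetometry via flux modulation,'' arXiv preprint (2022).
\bibitem{Wood18} A. A. Wood \textit{et al.}, Phys. Rev. B \textbf{98}, 174114 (2018); arXiv:1802.03845.
\bibitem{Wood22} A. A. Wood, A. Stacey, and A. M. Martin, arXiv:2203.14230.
\bibitem{Wood21} A. A. Wood \textit{et al.}, Phys. Rev. B \textbf{104}, 085419 (2021).
\bibitem{Bauch} E. Bauch \textit{et al.}, Phys. Rev. X \textbf{8}, 031025 (2018).
\bibitem{Wang} T. Wang \textit{et al.}, ``Pulsed vector atomic magnetometer using an alternating fast-rotating field,'' Nat. Commun. \textbf{16} (2025).
\bibitem{Berry} M. V. Berry, Proc. R. Soc. Lond. A \textbf{414}, 31 (1987).
\bibitem{Mims} W. B. Mims, Phys. Rev. B \textbf{5}, 2409 (1972).
\bibitem{Kittel} C. Kittel, \textit{Introduction to Solid State Physics}, 8th ed. (Wiley, 2005), Chap.~3.
\bibitem{Ivady} V. Iv\'ady \textit{et al.}, arXiv:1708.06259.
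\bibitem{Hesselmeier} E. Hesselmeier \textit{et al.}, arXiv:2310.15557.
\bibitem{Choi} J.-J. Choi \textit{et al.}, arXiv:2601.15559.
\end{thebibliography}

\end{document}
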